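# Canard chaos in a stiction oscillator by an energy estimate and the maximum principle

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Kristiansen [K] studies the oscillator

$$\dot x=y,\qquad \dot y=-x-\sin\theta-\mu_d\phi(y/\varepsilon),\qquad \dot\theta=\varepsilon\xi ,$$

with $\xi>0$ and $\varepsilon$ small. The function $\phi$ is smooth and odd, with $\phi'>0$ on $(-\delta,\delta)$, $\phi'<0$ on $(\delta,\infty)$, and $\phi''(\delta)<0$. Moreover $\mu_d\phi(\delta)=\mu_s>\mu_d>0$, and $\phi(s)\to1$, $s\phi'(s)\to0$ as $s\to\infty$. This is all we use of his standing assumptions (A1)–(A4).

He states two theorems, numbered here as in the arXiv text. Theorem 4.1 gives a horseshoe, assuming a condition (A5) on the reduced flow and an integral inequality (A6). Theorem 3.1 describes the limit cycles.

His proofs use a cylindrical blowup, Fenichel theory, the blowup analysis of folds and folded saddles [SW], the Exchange Lemma, the Conley–Moser conditions, and the canard cycles of [BBK]. I know of no other proof. Related geometric constructions appear in [H, K2]. The topological method of [PPZ] gives chaotic canards in smooth slow–fast systems, but no conjugacy to a shift.

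This paper makes two contributions.

* **An elementary proof of the horseshoe theorem, without (A6)** (Theorem A, Sections 3–5). It consists of four lemmas and one contraction, and uses none of the machinery above. Apart from standard ODE theory, its only input is Nagumo's theorem on upper and lower solutions.
* **A proof of the limit cycle theorem by the same estimates, with one correction** (Theorems A and B). The claim in [K] that the stick-slip cycle always attracts is false. We compute its multiplier.

The idea is to avoid unstable initial value problems. A jump is stable in both time directions when integrated from its landing point. A canard segment solves a Dirichlet problem that obeys the maximum principle.

Barriers are classical in singular perturbation theory [CH]. The gluing of segments follows the spirit of Lin's method [L] and the anti-integrable limit [AA].

## 2. Statements

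Put $t=\theta$, $\omega=\varepsilon\xi$, $p=x+\sin\theta$, $v=-y/\omega$, $F(v)=\mu_d\phi(\xi v)$ and $d=\delta/\xi$. The system becomes

$$p'=\cos t-v,\qquad \omega^2v'=p-F(v).\tag{1}$$

If $z(t)$ is a solution, so is its *mirror image* $-z(t+\pi)$. The half-period map of [K] is $R:z(t_*)\mapsto-z(t_*+\pi)$. Different $t_*$ give conjugate maps, and the fixed points are the symmetric cycles.

A *slow solution* $(\bar p,\bar v)$ solves (1) with $\omega=0$. It is *attracting* if $|\bar v|<d$ and *repelling* if $\bar v>d$. Slow solutions lie on orbits of the planar system

$$\dot t=F'(v),\qquad \dot v=\cos t-v.\tag{2}$$

Suppose $d<1$ and put $t_0=\arccos d$. At $(\pm t_0,d)$ the linearization of (2) has trace $-1$ and determinant $\pm F''(d)\sin t_0$. So $(-t_0,d)$ is a sink, and $(t_0,d)$ is a saddle with stable eigenvalue $\lambda<-1$.

The stable manifold of the saddle gives the *canard* $(P,V)$. This smooth slow solution is attracting on a maximal interval $(t_-,t_0)$ and repelling on a maximal interval $(t_0,t_+)$. With $a_0=F'(V)$, the eigenvector equation reads

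$$a_0'(t_0)=\lambda<-1.\tag{3}$$

After $t_0$ we have $P'<\cos t-d$. The integral $\int_{t_0}^t(\cos r-d)\,dr$ is negative and tends to $-\infty$. Hence $t_+$ is finite, $P(t_+)=\mu_d$, and $P'\to-\infty$ at $t_+$.

The curve $\gamma_+$ of [K] is the graph of

$$B(t)=-P(t-\pi),\qquad t_-+\pi<t<t_0+\pi .$$

His curves $G_-(\tilde\gamma_-)$ and $L_-(\tilde\gamma_-)$ are the lower and upper branches of the *return curve*

$$\mathcal C=\{(s,q):\ t_0\le s\le t_+,\ |q-\mu_d|=P(s)-\mu_d\}.$$

The branches meet at the *tip* $(t_+,\mu_d)$.

A *connection* is a time $\sigma>t_0$ with $(\sigma,B(\sigma))\in\mathcal C$. It has type G, L or tip according to the position of this point. It is *transverse* unless it has type G and $P'(\sigma)+B'(\sigma)=0$.

The associated *singular arc* follows the canard from $\sigma-\pi$ to $\sigma$ and then jumps to $B$. In the original variables the slow part lies in $y=0$. The jump is a half circle for type G and a point otherwise.

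**Theorem A.** *Let $\sigma_1,\dots,\sigma_k$ be distinct transverse connections. For small $\varepsilon$, the map $R$ has a compact invariant set on which it is topologically conjugate to the full two-sided shift on $k$ symbols. All periodic points in this set are hyperbolic.*

*A continuous branch of transverse connections over a compact $\xi$-interval gives a continuous family of hyperbolic symmetric cycles. As $\varepsilon\to0$ they converge to the union of the singular arc and its mirror image.*

The case of two connections of type G is [K, Theorem 4.1].

Put $q_*=2\mu_d-\mu_s$, and let $\psi$ be the inverse of $F|_{[-d,d]}$.

**Theorem B.** *Let $\mu_s>1$. The following hold for small $\varepsilon$. In (i) and (ii), the cycles form continuous families over compact $\xi$-intervals.*

*(i) For every $\xi>0$ there is a hyperbolically attracting symmetric cycle $\Gamma_{ps}$ that converges to an attracting slow solution.*

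*(ii) Suppose $d<1$ and $B(t_0)>q_*$. For a unique $s\in(0,t_0)$, an attracting slow solution $(\bar p,\bar v)$ runs from $\bar p(s-\pi)=-q_*$ to $\bar p(s)=\mu_s$. This segment, the half circle from $\mu_s$ to $q_*$, and their mirror images form the limit of a symmetric cycle $\Gamma_{ss}$. Its multipliers under $R$ tend to $0$ and*

$$\Lambda=-\frac{\cos s-\psi(q_*)}{\cos s-d}\,\exp\Big(-\int_{s-\pi}^{s}\frac{dt}{F'(\bar v)}\Big).\tag{4}$$

*Moreover $\Lambda\to-\infty$ as $\xi$ approaches a value at which $B(t_0)=q_*$.*

*(iii) Suppose $d<1$ and the graph of $B$ misses $\mathcal C$ modulo $2\pi$. Then $\Gamma_{ps}$ attracts every point of any prescribed compact set in $(x,y,\theta)$-space. The conclusion also holds for $\xi<\delta$. It holds for $\xi=\delta$ if the hypothesis holds for all $\xi$ slightly above $\delta$.*

**Relation to [K, Theorem 3.1].** I take (A5) in the form in which that proof uses it. It supplies $\mu_s>1$ and values $\delta<\xi_t<\xi_{pd}<\xi_0$ such that:

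* there is a branch of transverse connections over $(\xi_t,\xi_0]$, and a second over $(\xi_t,\xi_{pd})$;
* $B(t_0)>q_*$ on $(\xi_{pd},\xi_0]$, with equality at $\xi_{pd}$;
* $\gamma_+$ misses the return curve for $\delta<\xi<\xi_t$.

Theorem A then gives the canard families $\Gamma_c$ and $\Gamma_{ssc}$, and Theorem B gives the rest. The exception is the stability of $\Gamma_{ss}$: it is hyperbolic where $\Lambda\ne-1$, and it is a saddle for $\xi$ slightly above $\xi_{pd}$. The argument in [K] assumes that the jump does not affect stability, and so omits the fraction in (4). Unbounded slopes of this kind are known for the forced van der Pol equation [GHW].

## 3. Integrating in the stable direction

Limits are taken as $\omega\to0$. Data may vary with $\omega$ provided they converge, so convergence is locally uniform in the data and in $\xi$. The letters $c,C$ denote positive constants independent of $\omega$.

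Differences and derivatives of solutions satisfy systems of the form

$$w'=-u+f,\qquad \omega^2u'=w-au+g,\tag{5}$$

where $a$ is a derivative or difference quotient of $F$. With $\|(w,u)\|^2=w^2+\omega^2u^2$,

$$\tfrac12\big(\|(w,u)\|^2\big)'=-au^2+fw+gu.\tag{6}$$

Call forward time *stable* where $a\ge0$, and backward time *stable* where $a\le0$. We use three facts.

**(E)** In the stable direction, $\|(w,u)\|$ grows at rate at most $|f|+|g|/\omega$.

**(V)** In the stable direction, if $g=0$ and $|a|\ge c$, variation of constants gives
$$|u(t)|\le|u(s)|e^{-c|t-s|/\omega^2}+\max|w|/c .$$

**(I)** While $|p|<\mu_s$, the strip $|v|\le d$ is forward invariant for (1), and the half-plane $v\ge d$ is backward invariant. This follows from the sign of $v'$ at $v=\pm d$.

**Lemma 1 (tracking).** *Let $(\bar p,\bar v)$ be an attracting slow solution on a compact interval. Suppose that $|v|\le d$ and $\|(p-\bar p,v-\bar v)\|\to0$ at the initial time. Then both statements hold uniformly on the interval. For every $\kappa>0$, also $v\to\bar v$ uniformly after an initial layer of length $\kappa\omega$.*

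*The same holds in backward time for repelling slow solutions, with $v\ge d$.*

*Proof.* The difference $(w,u)$ solves (5) with $f=0$ and $g=-\omega^2\bar v'$. By (E), its norm tends to zero as long as $v$ stays in its region. Thus $|p|<\mu_s$, and (I) keeps $v$ there.

Fix $\epsilon>0$. Where $|u|\ge\epsilon$, strict monotonicity gives $|F(v)-F(\bar v)|\ge c_\epsilon$. There $|u|$ decreases at speed at least $c_\epsilon/2\omega^2$. It starts at size $o(1/\omega)$, so it is at most $\epsilon$ after time $o(\omega)$. ∎

A solution *lands at* $(s,q)$ if $(p,v)(s)=(q,d)$. For $|q|<\mu_s$, Lemma 1 describes its future. The next lemma describes its past.

**Lemma 2.** *Consider solutions whose landing points converge to $(s,q)$.*

*(a) If $A=\mu_d-q>0$, then at time $\omega\tau$ before landing,*
$$(p,\omega v)\to(\mu_d-A\cos\tau,\ A\sin\tau)\quad\text{uniformly for }0\le\tau\le\pi .$$

*(b) If $|q-\mu_d|<\mu_s-\mu_d$, let $(\bar p,\bar v)$ be the repelling slow solution with final value $\bar p(s)=\mu_d+|q-\mu_d|$. As far back as it exists, $v\ge d$, and $(p,v)\to(\bar p,\bar v)$ locally uniformly for $t<s$.*

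Repelling slow solutions approach each other in backward time, because $F$ decreases on $(d,\infty)$. So $\bar p$ is well defined and depends continuously on $(s,q)$, even at $q=\mu_d$.

*Proof.* (a) Compare with $\hat p=\mu_d-A\cos\tau$, $\hat v=d+A\omega^{-1}\sin\tau$. The difference solves (5) with $f=\cos t-d$ and $g=\mu_d-F(\hat v)$. By (E) and dominated convergence, its norm is at most

$$o(1)+\int_0^\pi|F(\hat v)-\mu_d|\,d\tau\to0$$

as long as $v\ge d$. A return to $v=d$ requires $p\ge\mu_s$, which forces $\tau\to\pi$ and $\mu_d+A\ge\mu_s$. Since $(p,\omega v)$ has bounded speed in $\tau$, (a) follows.

(b) If $q>\mu_d$, apply Lemma 1. If $q<\mu_d$, apply it from $\tau=\pi$. If $q=\mu_d$, compare with the repelling solution of final value $\mu_d+\kappa$. By (E) and (I), the distance stays below $\kappa+o(1)$. Let $\kappa\to0$, and apply Lemma 1 from any time $t<s$. ∎

## 4. Two boundary value problems

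Write $|u|_{\partial I}$ for the maximum of $|u|$ at the endpoints of an interval $I$. A *variation* is a solution $(w,u)$ of the linearization of (1).

**Lemma 3 (jump: prescribe $p$).** *Let $\sigma$ be a transverse connection. Fix a small $\eta>0$, and put $I=[\alpha,\beta]=[\sigma-\eta,\sigma+\eta]$ and $b^0=(P(\alpha),B(\beta))$. For small $\omega$ there is a smooth family of solutions on $I$, parametrized by $b=(p(\alpha),p(\beta))$ in a fixed disc about $b^0$, with these properties.*

* *Variations, and differences of two members, satisfy $|u|_{\partial I}\le C|w|_{\partial I}$.*
* *For $b=b^0$, we have $(v(\alpha),v(\beta))=(V(\alpha),-V(\beta-\pi))+O(\omega^2)$.*
* *As $b\to b^0$ and $\omega\to0$, the landing point tends to $(\sigma,B(\sigma))$.*

*Proof.* Consider the solutions landing at $(s,q)$ in a disc $U$ about $(\sigma,B(\sigma))$, chosen small after $\eta$. We invert the map $J(s,q)=(p(\alpha),p(\beta))$.

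By Lemmas 1 and 2, $J(\sigma,B(\sigma))\to b^0$. Also $v\ge d$ on $[\alpha,s]$ and $|v|\le d$ on $[s,\beta]$. So, with $a=F'(v)$, both directions away from $s$ are stable.

*Bounds.* The derivative $(w,u)=\partial_q(p,v)$ is a variation equal to $(1,0)$ at $t=s$. The derivative $(\partial_s+\partial_t)(p,v)$ solves (5) with $f=-\sin t$, $g=0$, and vanishes at $t=s$. By (E),

$$\|(w,u)\|\le1,\qquad\|(\partial_s+\partial_t)(p,v)\|\le2\eta.\tag{7}$$

On the outer quarters of $I$ we have $|a|\ge c_\eta$. There both derivatives, and also $(p',v')$, have bounded first component and second component $O(\omega^{-2})$. By (V), the quantities $\partial_qv$, $\partial_sv$ and $v'$ are bounded at $\alpha$ and $\beta$.

*The end values of $w$.* By (7), $w$ changes by at most $\kappa$ in time $\kappa\omega$. Take $\kappa=\eta^2$. After $s+\kappa\omega$, Lemma 1 gives $a\ge c$ with $c$ independent of $\eta$, so (V) gives $\int|u|\le(\omega+2\eta)/c$. Hence $w(\beta)=1+O(\eta)$. For type L the same argument gives $w(\alpha)=1+O(\eta)$.

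For type G put $t=s-\omega\tau$. At $\tau=\kappa$, (7) gives $(w,\omega u)=(1,0)+O(\eta)$. On $[\kappa,\pi-\kappa]$, Lemma 2(a) gives

$$a/\omega=vF'(v)/(\omega v)\to0 .$$

So in the limit $(w,\omega u)$ rotates at unit speed in $\tau$. Thus $w=-1+O(\eta)$ at $\tau=\pi-\kappa$, and hence at $\tau=\pi+\kappa$. From there (V) applies as before, and $w(\alpha)=-1+O(\eta)$.

At the tip we use only $|w(\alpha)|\le1$.

*Inversion.* Throughout $U$,

$$DJ=\begin{pmatrix}-P'(\alpha)+O(\eta)&w(\alpha)\\-B'(\beta)+O(\eta)&1+O(\eta)\end{pmatrix}.$$

As $\eta\to0$, the determinant tends to $-(P'+B')(\sigma)\ne0$ for type G, to $(B'-P')(\sigma)=V(\sigma)+V(\sigma-\pi)>0$ for type L, and to $+\infty$ at the tip.

For small $\eta$, these entrywise bounds therefore confine $DJ$ to a compact convex set of invertible matrices, independent of $\omega$. Integration along segments gives $|J(z)-J(z')|\ge c|z-z'|$. So $J$ has a smooth, uniformly Lipschitz inverse on a fixed disc about $b^0$.

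This proves the third property. The first follows from the bounds on $\partial_qv$ and $\partial_sv$, since the $s$- and $q$-derivatives span all variations. The second follows from $p-F(v)=\omega^2v'=O(\omega^2)$ at the endpoints. ∎

Eliminating $p=F(v)+\omega^2v'$ turns (1) into

$$\mathcal N(v):=\omega^2v''+F'(v)v'+v-\cos t=0 .$$

This equation is linear in $v'$, so Nagumo's theorem [N, CH] applies in the following form. If $v_-\le v_+$ are $C^2$ functions on a compact interval and $\mathcal N(v_+)\le0\le\mathcal N(v_-)$, then any Dirichlet data between them are attained by a solution lying between them.

**Lemma 4 (canard: prescribe $v$).** *Let $I\subset(t_-,t_+)$ be a compact interval with $t_0$ in its interior. Any boundary values $v=V+O(\omega^2)$ on $\partial I$ are attained by a solution with $(p,v)=(P,V)+O(\omega^2)$ on $I$. Variations along such solutions, and differences of two of them, satisfy*

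$$\max_I|w|\le o(1)\,|u|_{\partial I}.$$

*In particular, such a solution is unique.*

*Proof.* Choose a smooth $\chi$ that vanishes on $\partial I$, with $\chi'<0$ before $t_0$ and $\chi'>0$ after $t_0$. Then $a_0\chi'<0$ except at $t_0$. By (3) and compactness, for every $C\ge0$ and all large $M$,

$$Ma_0\chi'+1+a_0'+C|t-t_0|<0\quad\text{on }I.\tag{8}$$

Put $m=e^{M\chi}$. Then

$$\mathcal N(V\pm K\omega^2m)=\omega^2\big[V''\pm K(Ma_0\chi'+1+a_0')m\big]+O(\omega^4).$$

For large $K$, Nagumo's theorem gives a solution $v=V+O(\omega^2)$.

For any such solution put

$$h=p-P-\omega^2V'=\omega^2(v-V)'+F(v)-F(V).$$

Then $h'=O(\omega^2)$, and $F(v)-F(V)=O(\omega^2|t-t_0|+\omega^4)$. By the mean value theorem, $(v-V)'=O(\omega)$ somewhere in $[t_0,t_0+\omega]$, and there $h=O(\omega^3)$. Consequently

$$p=P+O(\omega^2),\qquad v'=V'+O(|t-t_0|+\omega).$$

The difference $u=v_1-v_2$ of two such solutions satisfies

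$$\mathcal Lu:=\omega^2u''+F'(v_1)u'+\big(1+F''(\tilde v)v_2'\big)u=0,$$

with $\tilde v$ between $v_1$ and $v_2$. A variation satisfies the same equation with $v_1=v_2$.

By (8), $\mathcal Lm<0$ for each large $M$, once $\omega$ is small. Hence $u/m$ has no positive interior maximum and no negative interior minimum. This gives $|u|\le m\,|u|_{\partial I}$. Since $\int_Im\to0$ as $M\to\infty$, we obtain $\int_I|u|\le o(1)|u|_{\partial I}$.

Finally, $w'=-u$ bounds the oscillation of $w$ by $\int|u|$. The equation $w=\omega^2u'+au$ bounds its mean by $C(\omega^2|u|_{\partial I}+\int|u|)$. ∎

## 5. Proof of Theorem A

Choose disjoint windows $[\alpha_i,\beta_i]$ about the $\sigma_i$ as in Lemma 3. Fix a sequence $\iota=(i_n)\in\{1,\dots,k\}^{\mathbb Z}$. We define a map $T$ on sequences $b=(b_n^-,b_n^+)_{n\in\mathbb Z}$ that are close, in the supremum norm, to $b^0=(P(\alpha_{i_n}),B(\beta_{i_n}))_n$.

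1. Solve the jump problem on $[\alpha_{i_n},\beta_{i_n}]$ with $p$-values $(b_n^-,b_n^+)$. Call its end values of $v$ $(c_n^-,c_n^+)$.
2. Solve the canard problem on $[\beta_{i_{n-1}}-\pi,\alpha_{i_n}]$ with $v$-values $(-c_{n-1}^+,c_n^-)$. Call its end values of $p$ $\big(-(Tb)^+_{n-1},(Tb)^-_n\big)$.

Only finitely many intervals occur, so all estimates are uniform in $n$ and $\iota$. Lemmas 3 and 4 give $\|Tb^0-b^0\|_\infty\le K\omega^2$ for some $K$. On the ball of radius $2K\omega^2$ about $b^0$, they give $T$ the Lipschitz constant $C\cdot o(1)\le\frac12$. So $T$ has a unique fixed point in this ball.

At the fixed point, both $p$ and $v$ match at every junction. The $n$th canard and the $n$th jump thus belong to one solution $z_n$ of (1), and $z_{n+1}(t)=-z_n(t+\pi)$. Take $t_*=t_0$ and put $H(\iota)=z_0(t_0)$. Uniqueness of the fixed point gives

$$R\circ H=H\circ\text{shift}.$$

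The map $H$ is continuous, because each coordinate of $T^jb^0$ depends on finitely many symbols and $T^jb^0$ converges uniformly in $\iota$.

It is also injective. The point $H(\iota)$ determines every $z_n$. If $\sigma_i<\sigma_j$, then at time $\beta_i$ the solution $z_n$ has $v<d$ when $i_n=i$, and $v>d$ when $i_n=j$. By compactness, $H$ is a conjugacy onto its image, which is a Cantor set when $k\ge2$.

Suppose a periodic point had a multiplier of modulus one. Then its orbit would carry a nonzero variation bounded on $\mathbb R$. Let $W$ be the supremum of $|w|$ over all junctions. Lemma 3 gives $|u|\le CW$ there, and Lemma 4 gives $W\le o(1)CW$. So the variation vanishes, a contradiction.

For $k=1$ we obtain a symmetric cycle. It converges to the singular one by Lemmas 1–4.

Finally, let $\sigma(\xi)$ be a continuous branch. The conditions on $\eta$ hold for all small $\eta$, locally uniformly in $\xi$; near a tip one uses the tip estimate. On a compact interval we can therefore take $\eta$, the radii and all constants independent of $\xi$. Then $T$, and hence its fixed point, depends continuously on $\xi$. ∎

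## 6. Proof of Theorem B

Attracting slow solutions solve

$$\bar p'=\cos t-\psi(\bar p).\tag{9}$$

### 6.1 The pure-stick cycle

Temporarily replace $\psi$ outside $[-1,1]$ by a smooth odd increasing extension with bounded derivative. The map $\bar p(0)\mapsto-\bar p(\pi)$ is decreasing, so it has a fixed point. This gives a solution with $p_*(t+\pi)=-p_*(t)$. We claim $|p_*|\le1$, so that the replacement has no effect.

The function $p_*'\exp\int\psi'(p_*)$ is strictly decreasing on $[0,\pi]$. So the zeros of $p_*'$ are exactly $\pi$ apart, and $p_*$ rises from its minimum to its maximum in time $\pi$.

Let $r_\pm(h)$ be the times in this rise at which $p_*=\pm h$, and put $\Delta=(r_+-r_-)/2\le\pi/2$. Since $\psi$ is odd,

$$\frac{d\Delta}{dh}=\frac12\Big(\frac1{p_*'(r_+)}+\frac1{p_*'(r_-)}\Big)\ge\frac2{\cos r_++\cos r_-}\ge\frac1{\cos\Delta}.$$

Thus $h\le\sin\Delta\le1$, as claimed. Put $v_*=\psi(p_*)$.

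For (5) with $f=0$ and $c\le a\le C$, put $E=w^2+\omega^2u^2-\kappa\omega^2wu$. For small fixed $\kappa>0$,

$$E'=-(2a-\kappa\omega^2)u^2-\kappa w^2+\kappa awu+g(2u-\kappa w)\le-c'E+C'g^2.\tag{10}$$

While $|v|\le d$, this applies to $(p-p_*,v-v_*)$ with $g=O(\omega^2)$, because $v_*$ stays away from $\pm d$. By (I), $R$ maps the compact convex set $\{|v|\le d,\ E\le r\}$ into itself for small fixed $r$. Brouwer's theorem gives a cycle $\Gamma_{ps}$. On it $E=O(\omega^4)$, so $v=v_*+O(\omega)$.

Now apply (10) with $g=0$ to variations along $\Gamma_{ps}$ and to differences from it. The cycle is hyperbolically attracting. It is the only one in the strip, so it is continuous in $\xi$. This proves (i). Using (I), we also obtain:

**(T)** There is a time $T_0$, independent of $\omega$, such that a solution starting with $|p|\le2\mu_s$ and keeping $|v|\le d$ for time $T_0$ converges to $\Gamma_{ps}$.

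### 6.2 The stick-slip cycle

**The singular cycle.** Extend $\psi$ by the constant $d$ on $[\mu_s,\infty)$. For $0\le s\le t_0$, let $P_s$ solve (9) on $[s-\pi,s]$ with $P_s(s)=\mu_s$, taking $P_{t_0}=P$.

This solution lies above $p_*$. Since $(-t_0,d)$ is a sink, in backward time it can regain the level $\mu_s$ only transversally, at a time $t<-t_0$. It then stays above that level. So $\Phi(s)=P_s(s-\pi)$ is continuous.

The function $\Phi$ is strictly decreasing, because $P_s$ decreases strictly with $s$ and $P_s'\le\cos t+d\le0$ for $-\pi\le t\le t_0-\pi$. While $P_0>0$, the function $P_0-\sin t$ decreases. Therefore $P_0\ge\mu_s+\sin t>0$ on $[-\pi,0]$, and

$$\Phi(0)\ge\mu_s>-q_*>\Phi(t_0).$$

Hence $\Phi(s)=-q_*$ for exactly one $s\in(0,t_0)$.

**Passing the fold.** Start at $t_*=s-\pi/2$ in the rectangle $|p-P_s(t_*)|\le r$, $|v|\le d$, with $r$ small. The corresponding slow solution reaches $\mu_s$ at a time $\hat s$ near $s$.

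On slow segments, Lemma 1 applies. Variation of constants expresses $v'$, up to a decaying transient, as an average of $p'/a$ over a time of order $\omega^2$. Thus $v'-p'/a\to0$ away from the initial time. In particular $v'>0$ at $t_1=\hat s-\eta$, for small fixed $\eta$.

Fix $d_1\in(d,\cos\hat s)$. Near $\hat s$ we have $p'\ge c$ while $v\le d_1$. During this time $v'$ stays positive, since $\omega^2v''=p'$ at any zero of $v'$. If $p$ exceeds $\mu_s+\kappa$, then $v'>\kappa/\omega^2$. Together with Lemma 1, this shows that $v$ reaches $d_1$ at a time $t_2\to\hat s$, with $p(t_2)\to\mu_s$.

In the time $\tau=(t-t_2)/\omega$,

$$dp/d\tau=-\omega v+O(\omega),\qquad d(\omega v)/d\tau=p-F(v).$$

Initially $p-F(v)\ge c$, so $\omega v\ge c\tau$ for small $\tau$. Wherever $\omega v$ stays away from zero, $F(v)\to\mu_d$. Hence $(p,\omega v)\to(\mu_d+A\cos\tau,A\sin\tau)$ for $\tau<\pi$, where $A=\mu_s-\mu_d$.

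Near $\tau=\pi$ we have $p-F(v)\le p-\mu_d\le-c$ until $v=d$. So the solution lands at a point tending to $(\hat s,q_*)$, and Lemma 1 applies again.

The first component of $R$ therefore converges to a decreasing map $R_0(p)$ that fixes $P_s(t_*)$. The second component lies in $[-d,d]$. The Poincaré–Miranda theorem gives a fixed point in the rectangle.

**The derivative.** Let $(w,u)$ be a variation of norm one at $t_*$. As in Lemma 3, an initial layer changes $w$ by $o(1)$. On slow segments $u-w/a\to0$, as above. So there $w$ is multiplied in the limit by $\exp(-\int dt/a)$.

On $[t_1,t_2]$ write $(w,u)=\rho\,(p',v')+(\zeta,0)$. At $t_1$ we have $\rho=w/p'+o(1)$ and $\zeta=o(1)$. Substitution gives

$$\rho'=\frac{\zeta}{\omega^2v'},\qquad\zeta'=-p'\rho'+\rho\sin t.$$

Since $\rho'$ has the sign of $\zeta$, we get $|\zeta|'+c|\rho'|\le|\rho|$ almost everywhere. Integrating, $\rho(t_2)=\rho(t_1)+O(\eta)$ and $\zeta(t_2)=O(\eta)$.

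Now freeze $\rho=\rho(t_2)$. The remainder $(w,u)-\rho(p',v')$ solves (5) with $f=\rho\sin t$ and $g=0$. By (6), it is amplified before landing by at most $\exp\int|a|\,\omega^{-2}dt$.

This factor is bounded. On the first and last quarters of the half circle, the integral equals $\int|F'(v)|\,|dv|/|p-F(v)|\le C$. In between, $a/\omega\to0$.

So the remainder is $O(\eta)$ at $\hat s+\eta$. Letting $\eta\to0$, we find that the jump multiplies $w$ by the ratio of the values of $\bar p'$ after and before it. In the coordinates $(p,\omega v)$, therefore,

$$DR\to\operatorname{diag}(R_0'(p),0)$$

uniformly, with $R_0'<0$ and $R_0'(P_s(t_*))=\Lambda$. Thus $\mathrm{id}-R$ is strictly monotone on the rectangle. Its zero is unique, depends continuously on $\xi$, and has the stated multipliers.

**Instability.** Let $\xi$ approach a value at which $B(t_0)=q_*$. Since $\Phi$ is strictly decreasing at that value too, $t_0-s\to0$. The fraction in (4) is then of order $(t_0-s)^{-1}$.

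The integral in (4) is the travel time of (2) along the slow segment. Followed backward from $(s,d)$, this segment leaves the saddle at exponential rate $|\lambda|$, since $v=d$ is not an eigendirection. The travel time is thus $(|\lambda|^{-1}+o(1))\log\frac1{t_0-s}$. As $|\lambda|>1$,

$$|\Lambda|=(t_0-s)^{-1+1/|\lambda|+o(1)}\to\infty .$$

This proves (ii).

### 6.3 Global attraction

Suppose (iii) fails along a sequence $\omega\to0$. Take solutions that start in the compact set, at times in $[-4\pi,-2\pi]$, and do not converge to $\Gamma_{ps}$. We work on bounded time intervals and pass freely to subsequences.

**Step 1: $N=\|(p,v)\|\le\mu_s+o(1)$ for $t\ge-\pi$.** We have

$$NN'=p\cos t-vF(v),\qquad vF(v)\ge\max\{0,\ \mu_d(|v|-d)\}.\tag{11}$$

So $N'\le1$, and $\int|v|$ is bounded. Every fixed interval therefore contains one of length $\sqrt\omega$ on which $\int|v|=O(\sqrt\omega)$.

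On this short interval $p$ oscillates by $o(1)$. By (1), its mean differs from that of $F(v)$ by $o(1)$, so $|p|\le\mu_s+o(1)$. Also $v=O(1)$ at some point, where $N\le\mu_s+o(1)$. Since $N'\le1$, the claim follows.

**Step 2: if $p(t_\omega)\to\pm\mu_s$ and $t_\omega\to\bar t>-\pi$, then $\pm\cos\bar t\ge d$.** Take the plus sign, and let $I=[t_\omega-\kappa,t_\omega]$. Step 1 and (11) give

$$\int_IvF(v)\le\int_Ip\cos t+o(1).\tag{12}$$

Hence $\int_I|v|=O(\kappa)$, and $p=\mu_s+O(\kappa)$ on $I$. By (1), the mean of $F(v)$ on $I$ is $\mu_s+O(\kappa)$. But $F$ is close to its maximum $\mu_s$ only near $d$. So $v$ is close to $d$ on all but a small fraction of $I$.

Divide (12) by $\kappa$, let $\omega\to0$, and then let $\kappa\to0$. This gives $d\mu_s\le\mu_s\cos\bar t$.

**Step 3: excursions.** An *excursion* is a maximal interval on which $v>d$ (positive) or $v<-d$ (negative). Excursions do not accumulate, since by (1) the zeros of $v\mp d$ have finite order.

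A positive excursion begins with $p\ge\mu_s$. By Steps 1 and 2, it begins within $o(1)$ of the set $\{\cos t\ge d\}$. Its length is bounded, because $p'<\cos t-d$ during it. Negative excursions are symmetric.

By (T), some excursion begins at a bounded positive time. For $d>1$ this is already a contradiction.

Let $d<1$. By symmetry, we may assume that a positive excursion begins within $o(1)$ of $[-t_0,t_0]$. The last excursion beginning before $\pi/2$ is then of this kind too. Let $(s,q)$ be the limit of its landing points. Step 1 and Lemma 2(a) give $q_*\le q\le\mu_s$.

**Step 4: safe points.** By (9), $p_*-B$ is positive and decreasing. Since $B(t_0+\pi)=-\mu_s$, the domain of $B$ is shorter than $2\pi$, and $B=-\mu_s$ at both ends. At the left end $B$ leaves the fold, so that end precedes the sink at $t=\pi-t_0$.

Let $Z_-$ be the closed region between the graph of $B$ and the line $p=-\mu_s$, together with its $2\pi$-translates. Let $Z_+$ be its mirror image. Call a point $(t,p)$ *safe* if $|p|<\mu_s$ and it lies outside $Z_\pm$.

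A solution of (9) cannot enter $Z_\pm$, and it can reach $\pm\mu_s$ only in $Z_\pm$. So from a safe point it exists forever. By Lemma 1 and (T), our solutions cannot converge to a safe point while $|v|\le d$.

The curve $\mathcal C$ is connected, contains $(t_0,\mu_s)\notin Z_-$, and misses the boundary of $Z_-$. Hence neither $\mathcal C$ nor any point above it lies in $Z_-$.

Each component of $Z_+$ that extends beyond $t_0$ begins after $t_0$. Its lower boundary starts at height $\mu_s$ and has slope greater than $\cos t-d>P'$. So it lies above the repelling part of $P$. Therefore

$$\text{every point with }t_0<t\le t_+\text{ and }|p-\mu_d|\le P(t)-\mu_d\text{ is safe.}\tag{13}$$

**Step 5: the contradiction.** Suppose $s>t_0$. During the excursion, $p\le\mu_s+\int_{t_0}^t(\cos r-d)\,dr+o(1)$ for $t\ge t_0$. By Lemma 2(a), this gives $|q-\mu_d|<\mu_s-\mu_d$. It also shows that the repelling solution $\bar p$ of Lemma 2(b) exists on all of $(t_0,s)$.

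If $\bar p$ lay above $P$, it would tend to $\mu_s$ as $t\downarrow t_0$. But $P$ is the only repelling solution issuing from the saddle. So $s\le t_+$ and $\bar p(s)\le P(s)$. By (13), $(s,q)$ is safe, a contradiction.

Suppose $s\le t_0$. From landing until $\pi/2$ we have $|v|\le d$, so $p'\ge\cos t-d$. Hence $\lim p(t_0)\ge q\ge q_*$. By Step 2, $\lim p(t_0+\kappa)$ lies in $[q_*-2\kappa,\mu_s)$. Since $(t_0,q_*)\in\mathcal C$, this is a safe point for small $\kappa$, again a contradiction.

**The case $\xi=\delta$.** Repeat the argument with $t_0$, $P$, $B$ and $Z_\pm$ taken from a slightly larger $\xi$, so that $t_0$ is small. By (9),

$$B(t)\le\sin t+\sin t_0-\mu_s<0 .$$

Lowering $\xi$ to $\delta$ multiplies the slow velocities by a factor greater than one. So attracting slow solutions cross the graphs bounding $Z_\pm$ only outward, and safe points remain safe.

Repelling slow solutions cross $P$ only downward. If $s>t_0$ and $\bar p$ lay above $P$, it would thus still tend to $\mu_s$ at $t_0>0$. This now contradicts Step 2.

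If $s\le t_0$, then $\lim p(t_0)\ge q_*-2t_0$. For small $t_0$ this exceeds $2\sin t_0-\mu_s$, so we again reach a safe point. This proves (iii). ∎

## References

[AA] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, *Physica D* 43 (1990).

[BBK] E. Bossolini, M. Brøns, K. U. Kristiansen, Canards in stiction: on solutions of a friction oscillator by regularization, *SIAM J. Appl. Dyn. Syst.* 16 (2017); expanded version in *SIAM Review* 62 (2020).

[CH] K. W. Chang, F. A. Howes, *Nonlinear Singular Perturbation Phenomena*, Springer, 1984.

[GHW] J. Guckenheimer, K. Hoffman, W. Weckesser, The forced van der Pol equation I: the slow flow and its bifurcations, *SIAM J. Appl. Dyn. Syst.* 2 (2003).

[H] R. Haiduc, Horseshoes in the forced van der Pol system, *Nonlinearity* 22 (2009).

[K] K. U. Kristiansen, A stiction oscillator under slowly varying forcing: uncovering small scale phenomena using blowup, arXiv:2102.10658.

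[K2] K. U. Kristiansen, Blowup analysis of a hysteresis model based upon singular perturbations, arXiv:2202.05027.

[L] X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, *Proc. Roy. Soc. Edinburgh A* 116 (1990).

[N] M. Nagumo, Über die Differentialgleichung $y''=f(x,y,y')$, *Proc. Phys.-Math. Soc. Japan* 19 (1937).

[PPZ] A. V. Pokrovskii, A. A. Pokrovskiy, A. Zhezherun, Topological methods in analysis of periodic and chaotic canard-type trajectories, arXiv:0805.0368.

[SW] P. Szmolyan, M. Wechselberger, Canards in $\mathbb R^3$, *J. Differential Equations* 177 (2001); Relaxation oscillations in $\mathbb R^3$, ibid. 200 (2004).
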